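\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
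\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}

\title{\bf On the local structure of the varieties of\\ Lagrangian and coisotropic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheme $\cC$ of coisotropic subalgebras of a reductive Lie algebra with an arbitrary non-degenerate invariant symmetric form. The Lagrangian subalgebras make up a union of connected components of $\cC$. Over $\C$, we show that $\cC$ is Zariski locally defined by explicit square-free quadratic monomials, so it is reduced. We determine its irreducible components and its singular locus. We show that every non-empty scheme-theoretic intersection of components is smooth and irreducible, and is a bundle over a flag variety with fiber a De Concini-Procesi compactification times an orthogonal Grassmannian. We deduce a corresponding statement for every real reductive Lie algebra. This strengthens the smoothness theorems of Evens and Lu, which concern individual components of the variety of Lagrangian subalgebras for two particular forms.
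\end{abstract}

\section{Introduction}

Let $\fd$ be a real or complex reductive Lie algebra with a non-degenerate invariant symmetric bilinear form $\la\,,\,\ra$. A subalgebra $\fq$ of $\fd$ is called {\it coisotropic} if $\fq^\perp\subset\fq$, and {\it Lagrangian} if $\fq^\perp=\fq$. These conditions define closed subschemes $\cL\subset\cC$ of the Grassmannian of $\fd$. In this paper, we find local normal forms for the equations of $\cC$ and $\cL$, and use them to describe the irreducible components and the way in which they meet.

The interest of $\cL$ goes back to Drinfeld \cite{Dr}, who classified Poisson homogeneous spaces by Lagrangian subalgebras. Evens and Lu \cite{EL1} introduced the variety $\cL$ and its Poisson structure. For a complex semi-simple Lie algebra $\fg$, viewed as a real Lie algebra with the imaginary part of its Killing form, they proved that each irreducible component of $\cL$ is a smooth bundle over a flag variety. In \cite{EL2} they proved the complex analogue, for $\fg\oplus\fg$ with opposite forms on the two summands. Lyapina \cite{Ly} described the components for $\fg_0\oplus\fg_0$ with $\fg_0$ real semi-simple. It is noted in \cite{EL1} that components can meet, so $\cL$ is in general singular. Coisotropic subalgebras enter through the work of Lu and Yakimov \cite{LY}, who showed that the Poisson structure exists on every homogeneous space with coisotropic stabilizers.

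Our first theorem describes all the singularities. Let $D$ be the adjoint group of $\fd$. For a set $J$ of simple roots, let $\Iso_J$ be the variety of isotropic subspaces of the center of the corresponding Levi subalgebra.

\begin{thm}\label{thm_A}
Let $\fd$ be a complex reductive Lie algebra with any non-degenerate invariant symmetric form.

1) Every point of $\cC$ has a Zariski open neighborhood isomorphic, for some $k\le w$ and $m$, to an open subset of the product of an affine space and the scheme
\begin{equation}\label{eq_model}
x_i\,a_{ij}=0,\qquad x_i\,b_{ip}=0\qquad(1\le i\le k,\ \ 1\le j\le w,\ \ 1\le p\le m).
\end{equation}
Here $x\in\C^k$, $(a_{ij})$ is a skew-symmetric $w\times w$ matrix, and $(b_{ip})$ is a $w\times m$ matrix. On $\cL$ one has $m=0$. In particular, $\cC$ and $\cL$ are reduced.

2) There is a surjective $D$-invariant morphism $\varpi:\cC\to\coprod_J\Iso_J$, each of whose scheme-theoretic fibers is smooth and is the closure of a single $D$-orbit.
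\end{thm}

The next two theorems extend the smoothness theorems of \cite{EL1,EL2} from components to all intersections of components, from Lagrangian to coisotropic subalgebras, and to all reductive $\fd$ and all forms.

\begin{thm}\label{thm_B}
Let $\fd$ be as in Theorem \ref{thm_A}. Every non-empty scheme-theoretic intersection of one or more irreducible components of $\cC$ is smooth and irreducible. It is a fiber bundle over a flag variety of $D$, with fiber the product of the De Concini-Procesi compactification of an adjoint group and a connected orthogonal Grassmannian.
\end{thm}

\begin{thm}\label{thm_C}
Let $\fd_0$ be a real reductive Lie algebra with a non-degenerate invariant symmetric form of any signature. Every non-empty intersection of one or more irreducible components of the real variety of coisotropic subalgebras of $\fd_0$ is smooth. It is a fiber bundle over a real flag manifold, with fiber the product of a compact homogeneous space and the real locus of a De Concini-Procesi compactification.
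\end{thm}

Theorem 1.2 of \cite{EL1} is the case of Theorem \ref{thm_C} in which one takes a single component of $\cL$ and $\fd_0$ is $\fg$ with the imaginary part of the Killing form. We also list the components and count those through each point, which determines the singular locus. For example, if $\fd=\fg\oplus\fg$ and $\fg$ has rank $l$, the closed orbit of the De Concini-Procesi compactification lies on exactly $2^l-l$ components of $\cL$. Without reductivity, $\cL$ can be non-reduced and can have singular components (Example \ref{ex_nonred}).

We now say what is taken from earlier work. The points of $\cL$ were classified by Karolinsky \cite{Ka1,Ka2} in the cases treated in \cite{EL1,EL2}, and by Delorme \cite{De} for all forms on complex reductive Lie algebras. Our proof recovers the complex classification without using it. The combinatorial data are the generalized Belavin-Drinfeld triples of \cite{BD,Sch,De}. The bundle description of a component and the notion of an inessential datum are adapted from \cite{EL1,EL2}. Our charts are modeled on the affine chart of De Concini and Procesi \cite{DP}. Smoothness of individual orbit closures is known in considerable generality \cite{DP,EL2,Lo}, and for $\fg\oplus\fg$ the set-theoretic incidence of components can be derived from the orbit closures found in \cite{EL2}. Formal deformations of the diagonal of $\fg\oplus\fg$, a smooth point of $\cL$, are studied in \cite{GMS}.

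The new step is to compute all deformations, over Artinian rings, of a coisotropic subalgebra normalized by a Borel subgroup. To our knowledge, the local equations, the reducedness, and the scheme-theoretic statement on intersections are new already for the Lagrangian subalgebras of $\fg\oplus\fg$.

Section \ref{sec_gen} defines the scheme $\cC$. In Section \ref{sec_std}, we construct a family of coisotropic subalgebras parametrized by an explicit scheme $Y_J$. In Section \ref{sec_loc}, we show that these families give charts on $\cC$ and prove Theorem \ref{thm_A}. Theorems \ref{thm_B} and \ref{thm_C} are proved in Sections \ref{sec_geo} and \ref{sec_real}. Section \ref{sec_poi} records the consequences for the Poisson structure.

\section{Generalities on coisotropic subalgebras}\label{sec_gen}

Let $\fd$ be any complex Lie algebra with a non-degenerate invariant symmetric form, and let $\Gr(\fd)$ be the disjoint union of its Grassmannians.

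\begin{dfn}
$\cC$ is the closed subscheme of $\Gr(\fd)$ whose points over a commutative $\C$-algebra $R$ are the $R$-module direct summands $\fq$ of $\fd\otimes R$ with $\fq^\perp\subset\fq$ and $[\fq,\fq]\subset\fq$. The open and closed subscheme on which $\fq$ has rank $\frac12\dim\fd$ is denoted by $\cL$.
\end{dfn}

By invariance of the form, every such $\fq$ satisfies
\begin{equation}\label{eq_ideal}
[\fq,\fq^\perp]\subset\fq^\perp.
\end{equation}

\begin{exam}\label{ex_nonred}
Let $\fd=\fu\ltimes\fu^*$ with its natural pairing (see \cite{ELi} for this case). The Lagrangian subspaces transversal to $\fu$ are the graphs of elements $r\in\wedge^2\fu$, and in this chart the equation of $\cL$ is the classical Yang-Baxter equation $[r,r]=0$. For $\fu=\fsl(2,\C)$, this is the vanishing of a non-zero invariant quadratic form on $\wedge^2\fu\cong\fu$, so $\cL$ has a singular irreducible component. For the Heisenberg algebra $[X,Y]=Z$, the equation is $a^2=0$, where $a$ is the coefficient of $X\wedge Y$ in $r$, so $\cL$ is not reduced.
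\end{exam}

\section{Coisotropic subalgebras of a reductive Lie algebra}\label{sec_std}

From now on, $\fd$ is complex and reductive. Fix a maximal torus and a Borel subgroup $T\subset B$ of $D$, and let $\fh\subset\fb$ be the corresponding Cartan and Borel subalgebras of $\fd$. Let $\Sigma\supset\Sigma_+\supset\Gamma$ be the sets of roots, positive roots and simple roots. We identify $\fh^*$ with $\fh$ by the form. Choose root vectors $E_\alpha\in\fd_\alpha$ with $\la E_\alpha,E_{-\alpha}\ra=1$, so that $[E_\alpha,E_{-\alpha}]=\alpha$.

For $J\subset\Gamma$, let $[J]$ be the set of roots in the span of $J$. We write
\[
\fp_J=\fm_J\oplus\fn_J,\qquad \fm_J=\fg_J\oplus\fz_J
\]
for the standard parabolic subalgebra and its Levi factor, where $\fg_J=[\fm_J,\fm_J]$ and $\fz_J=\fh\cap J^\perp$. Let $\fn_J^-$ be the opposite nilradical, and let $P_J$ and $N_J^-$ be the subgroups of $D$ corresponding to $\fp_J$ and $\fn_J^-$. When $J$ is fixed and $W\subset\fz_J$, we put $W^\circ=W^\perp\cap\fz_J$.

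The center and the simple ideals of $\fd$ are mutually orthogonal, and on each simple ideal the form is a non-zero multiple of the Killing form. Hence:
\begin{quote}
$(*)$ \ A non-zero real linear combination of roots of one simple ideal is never isotropic.
\end{quote}
The form is non-degenerate on $\fg_J$ and on $\fz_J$. As in \cite{De}, we divide the roots into two classes. We say that $\alpha$ is of the {\it first kind} if the argument of the complex number $\la\alpha,\alpha\ra$ lies in $[0,\pi)$, and of the {\it second kind} otherwise. All roots of one simple ideal are of the same kind.

\subsection{Isotropic sums of roots}

Let $W\subset\fz_J$ be an isotropic subspace. We call two roots $\alpha$ and $\alpha'$ {\it partners} for $W$ if $\alpha+\alpha'$ is a non-zero element of $W$.

\begin{lem}\label{lem_partner}
Partners are of different kinds. A root has at most one partner, and a root in $[J]$ has none.
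\end{lem}

\begin{proof}
By $(*)$, partners $\alpha,\alpha'$ belong to different simple ideals. So they are orthogonal and $\la\alpha',\alpha'\ra=-\la\alpha,\alpha\ra$, which gives the first claim. If $\alpha'\neq\alpha''$ were both partners of $\alpha$, then $\alpha'$ and $-\alpha''$ would be partners of the same kind. Finally, $\la\alpha,\alpha+\alpha'\ra=\la\alpha,\alpha\ra\neq0$, while $[J]$ is orthogonal to $W$.
\end{proof}

\begin{dfn}
A {\it link} for $J$ is a pair $e=(\alpha_e,\beta_e)$ of simple roots, of the first and second kind respectively, such that
\[
\gamma_e=\alpha_e+\beta_e
\]
is an isotropic vector in $\fz_J$. Let $\cE_J$ be the set of links. For $I\subset\cE_J$, let $U_I$ be the span of $\{\gamma_e: e\in I\}$. We call $I$ a {\it BD set} if $U_I$ is isotropic. An isotropic subspace $W\subset\fz_J$ determines the BD set
\[
I(W)=\{e\in\cE_J:\ \gamma_e\in W\}.
\]
\end{dfn}

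\begin{nota}\label{nota_S}
For a BD set $I\subset\cE_J$, we write
\[
S=\{\alpha_e:e\in I\},\qquad S'=\{\beta_e:e\in I\},\qquad L=J\cup S\cup S'.
\]
\end{nota}

The next lemma says that a BD set is the graph of a generalized Belavin-Drinfeld triple.

\begin{lem}\label{lem_BD}
Let $I\subset\cE_J$ be a BD set.

1) The $2|I|$ roots $\alpha_e,\beta_e$ are distinct, so the $\gamma_e$, $e\in I$, are linearly independent. There is an orthogonal decomposition into ideals $\fm_L=\fg_J\oplus\fg_S\oplus\fg_{S'}\oplus\fz_L$.

2) There is a unique isomorphism $\theta_I:\fg_S\to\fg_{S'}$ with $\theta_I(E_{\alpha_e})=E_{-\beta_e}$ and $\theta_I(\alpha_e)=\beta_e$. It multiplies the form by $-1$, and it maps $\fd_\alpha$ onto $\fd_{-\theta_I\alpha}$ for $\alpha\in[S]$.

3) If $W\subset\fz_J$ is isotropic and contains $U_I$, then $W=U_I\oplus(W\cap\fz_L)$ and $W^\circ=U_I\oplus(W^\circ\cap\fz_L)$.
\end{lem}

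\begin{proof}
Roots of different kinds are orthogonal, so $\la\gamma_e,\gamma_f\ra=0$ reads
\[
\la\beta_e,\beta_f\ra=-\la\alpha_e,\alpha_f\ra .
\]
Thus the Cartan integers of $(\alpha_e,\alpha_f)$ and $(\beta_e,\beta_f)$ agree. In particular, $\alpha_e=\alpha_f$ if and only if $\beta_e=\beta_f$. A root in $J$ is orthogonal to $\gamma_e$ and to at least one of $\alpha_e,\beta_e$, hence to both. This proves 1).

Apply the isomorphism theorem to the bijection $\alpha_e\mapsto-\beta_e$ between the bases $S$ and $-S'$. It gives a unique isomorphism that sends $E_{\alpha_e}$ to $E_{-\beta_e}$ and the coroot $2\alpha_e/\la\alpha_e,\alpha_e\ra$ to $-2\beta_e/\la\beta_e,\beta_e\ra$, that is, $\alpha_e$ to $\beta_e$. It changes the sign of the form on the Cartan subalgebra of $\fg_S$, and hence on $\fg_S$. This proves 2).

Finally, $\fz_J$ is the orthogonal sum of ${\rm span}(S\cup S')$ and $\fz_L$, and $U_I$ is Lagrangian in the first summand. So $U_I\subset W\subset W^\circ\subset U_I^\circ=U_I\oplus\fz_L$, which gives 3).
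\end{proof}

\subsection{Isotropic subspaces of $\fz_J$}\label{sec_iso}

Let $\Iso_J$ be the scheme of isotropic subspaces of $\fz_J$, of all dimensions. It is smooth and projective. For a connected component $\Omega$, we write $w$ for the dimension of its members and put $m=\dim\fz_J-2w$. Recall that the isotropic subspaces of dimension $w$ form a single component unless $m=0<w$. In that case they form two, and $W,W'$ lie in the same one exactly when $\dim W/(W\cap W')$ is even (\cite{ACGH}, pp.~102--103).

For $K\subset\cE_J$, set
\[
\Omega_K=\{W\in\Omega:\ U_K\subset W\}.
\]
Suppose that $\Omega_K\ne\emptyset$. Then $K$ is a BD set, and by the facts just recalled, $W\mapsto W/U_K$ identifies $\Omega_K$ with one connected component of the variety of isotropic subspaces of $U_K^\circ/U_K$. Thus $\Omega_K$ is smooth, irreducible and rational, and
\begin{equation}\label{eq_dim}
\dim\Omega_K=\binom v2+vm,\qquad v=w-|K|.
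\end{equation}

\begin{dfn}
$Y_J$ is the closed subscheme of $\Iso_J\times\C^{\cE_J}$ defined by the conditions
\[
x_e\gamma_e\in W\qquad\text{for all }e\in\cE_J .
\]
\end{dfn}

Its closed points are the pairs $(W,x)$ with $\supp x\subset I(W)$, where $\supp x=\{e:x_e\neq0\}$. We regard $\C^I$ as a coordinate subspace of $\C^{\cE_J}$.

\begin{prop}\label{prop_Y}
Let $W_0\in\Omega$, and number the elements of $I(W_0)$ as $1,\dots,k$. There is an open neighborhood $\cU$ of $W_0$ in $\Omega$, isomorphic to an open set of pairs of matrices $(a_{ij}),(b_{ip})$ as in Theorem \ref{thm_A}, with the following properties.

1) The part of $Y_J$ over $\cU$ is the subscheme of $\cU\times\C^{I(W_0)}$ defined by (\ref{eq_model}).

2) $\Omega_K\cap\cU$ is empty if $K\not\subset I(W_0)$. Otherwise it is given by $a_{ij}=b_{ip}=0$ for $i\in K$ and all $j,p$.

In particular, $Y_J$ is reduced.
\end{prop}

\begin{proof}
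Extend $v_1=\gamma_1,\dots,v_k=\gamma_k$ to a basis $v_1,\dots,v_w$ of $W_0$. Choose $v_1^*,\dots,v_w^*\in\fz_J$ spanning an isotropic subspace, with $\la v_i,v_j^*\ra=\delta_{ij}$. Let $u_1,\dots,u_m$ be an orthonormal basis of the orthogonal complement in $\fz_J$ of all these vectors. Over any $\C$-algebra, an isotropic summand that is a graph over $W_0$ has a unique basis of the form
\[
f_i=v_i+\sum_j\Big(a_{ij}-\frac12\sum_pb_{ip}b_{jp}\Big)v_j^*+\sum_pb_{ip}u_p,\qquad a_{ij}=-a_{ji},
\]
and all such $(a,b)$ occur. Let $\cU$ be the open subset of this chart on which $I(W)\subset I(W_0)$.

For $e\notin I(W_0)$, the image of $\gamma_e$ in $\fz_J/W$ vanishes nowhere on $\cU$, so $x_e\gamma_e\in W$ is equivalent to $x_e=0$. For $i\le k$, the condition $x_iv_i\in W$ is equivalent to $x_i(f_i-v_i)=0$, and hence to $x_ib_{ip}=x_ia_{ij}=0$ for all $p,j$. This gives 1), and the same computation with $x_i=1$ gives 2). An ideal generated by square-free monomials is radical.
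\end{proof}

\subsection{Standard coisotropic subalgebras}

Let $I\subset\cE_J$ be a BD set and $x\in\C^I$. For a positive root $\alpha=\sum n_e\alpha_e$ in $[S]$, put $x^\alpha=\prod x_e^{n_e}$. For $W\in\Iso_J$, define
\begin{equation}\label{eq_q}
\fq_J(W,x)=\fg_J\oplus W^\circ\oplus\fn_L\oplus
{\rm span}\big\{E_\alpha+x^\alpha\theta_IE_\alpha,\ \ \theta_IE_{-\alpha}+x^\alpha E_{-\alpha}\big\}_{\alpha\in[S]\cap\Sigma_+}.
\end{equation}
Projection along $\fn_J^-$ maps this space isomorphically onto
\[
\fq_J(W,0)=\fg_J\oplus W^\circ\oplus\fn_J,
\]
so (\ref{eq_q}) defines a morphism $\Iso_J\times\C^I\to\Gr(\fd)$. If $I_1\subset I$, then $\theta_I$ restricts to $\theta_{I_1}$. It follows that $\fq_J(W,x)$ does not depend on the choice of the BD set $I$ containing $\supp x$. For $t\in T$, we have
\begin{equation}\label{eq_T}
t\cdot\fq_J(W,x)=\fq_J(W,t\cdot x),\qquad (t\cdot x)_e=t^{-\gamma_e}x_e .
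\end{equation}

\begin{prop}\label{prop_morph}
The assignment $(W,x)\mapsto\fq_J(W,x)$ is a morphism $Y_J\to\cC$.
\end{prop}

\begin{proof}
Over the neighborhood $\cU$ of $W_0$ in Proposition \ref{prop_Y}, use (\ref{eq_q}) with $I=I(W_0)$. These local morphisms agree on closed points and $Y_J$ is reduced, so they glue. For the same reason, it is enough to check that closed points go to $\cC$.

Let $(W,x)\in Y_J$, and now take $I=\supp x$. Choose $t\in T$ with $t^{\alpha_e}=x_e$ for $e\in I$. By Lemma \ref{lem_BD},
\begin{equation}\label{eq_graph}
\fq_J(W,x)=\fg_J\oplus\{y+\theta_I\Ad_ty:\ y\in\fg_S\}\oplus(W^\circ\cap\fz_L)\oplus\fn_L .
\end{equation}
The second summand is a Lagrangian subalgebra of $\fg_S\oplus\fg_{S'}$, and the third is a coisotropic subspace of $\fz_L$. Thus $\fq_J(W,x)$ is the inverse image in $\fp_L$ of a coisotropic subalgebra of $\fm_L=\fp_L/\fp_L^\perp$.
\end{proof}

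Following \cite{De}, let $\fn(\fq)$ be the set of $\ad$-nilpotent elements of $[\fd,\fd]$ that lie in the solvable radical of $\fq$. Put $\fp(\fq)=\fn(\fq)^\perp$. For the subalgebra (\ref{eq_graph}), the radical is $(W^\circ\cap\fz_L)\oplus\fn_L$, so
\begin{equation}\label{eq_p}
\fn(\fq)=\fn_L,\qquad\fp(\fq)=\fp_L .
\end{equation}

\begin{prop}\label{prop_unique}
Let $(W,x)\in Y_J$ and $(W_1,y)\in Y_{J_1}$. Then $\fq_J(W,x)$ and $\fq_{J_1}(W_1,y)$ are $D$-conjugate if and only if $J=J_1$, $W=W_1$ and $\supp x=\supp y$.
\end{prop}

\begin{proof}
Sufficiency follows from (\ref{eq_T}), because the characters $\gamma_e$, $e\in\supp x$, are linearly independent.

Conversely, let $g\in D$ carry $\fq=\fq_J(W,x)$ to $\fq_{J_1}(W_1,y)$, and put $I=\supp x$, $I_1=\supp y$. By (\ref{eq_p}), the two subalgebras have the same set $L$, and $g\in P_L$. So $g$ induces an inner automorphism of $\fm_L=\fp_L/\fn_L$. The simple ideals of $\fm_L$ contained in $\fq/\fn_L$ are those of $\fg_J$, so $J=J_1$. The sets $S$ and $S'$ consist of the roots of the two kinds in $L\setminus J$, so they are the same for $I$ and $I_1$. Comparing the graphs in (\ref{eq_graph}), we see that $\theta_{I_1}^{-1}\theta_I$ is an inner automorphism of $\fg_S$. It preserves the Cartan subalgebra and permutes the simple root vectors, so this permutation is trivial and $I=I_1$. Since $g$ acts trivially on the center of $\fp_L/\fn_L$, we get $W^\circ\cap\fz_L=W_1^\circ\cap\fz_L$. Hence $W=W_1$ by Lemma \ref{lem_BD}.
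\end{proof}

\begin{lem}\label{lem_fixed}
Every $B$-fixed point of $\cC$ is of the form $\fq_J(W,0)$.
\end{lem}

\begin{proof}
If $\fq$ is $B$-fixed, then $\fq^\perp$ is $B$-stable and isotropic. So it is the sum of $W=\fq^\perp\cap\fh$ and some root spaces. If it contained $E_{-\alpha}$ with $\alpha>0$, it would contain $\alpha=[E_\alpha,E_{-\alpha}]$, contrary to $(*)$. Hence $\fq^\perp\subset\fb$, and $\fq$ contains all positive root spaces. The subalgebra $\fq+\fh$ is therefore some $\fp_J$. Since $\fq$ is $T$-stable, it contains all root spaces of $\fp_J$, and so it contains $\fg_J\oplus\fn_J$. Thus $W\subset\fz_J$ and $\fq=\fq_J(W,0)$.
\end{proof}

\section{The local structure of $\cC$}\label{sec_loc}

\subsection{Deformations of a $B$-fixed point}

Fix $J$ and $W_0\in\Iso_J$, and let $\fq_0=\fq_J(W_0,0)$. Then $\fq_0^\perp=W_0\oplus\fn_J$ and $\fq_0\cap\fh=W_0^\perp\cap\fh$. In this subsection, $\alpha'$ denotes the partner of $\alpha$ for $W_0$, when there is one.

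Choose $H\in\fq_0\cap\fh$ general enough that a root, or a difference of two roots, is orthogonal to $H$ only if it lies in $W_0$. No root lies in $W_0$, so the kernel of $\ad H$ is $\fh$. By Lemma \ref{lem_partner}, the eigenspace of $\ad H$ that contains $\fd_\alpha$ is
\begin{equation}\label{eq_eigen}
\fd(\alpha)=\begin{cases}\fd_\alpha\oplus\fd_{-\alpha'}&\text{if $\alpha$ has a partner},\\ \fd_\alpha&\text{otherwise}.\end{cases}
\end{equation}

Let $R$ be a finite-dimensional local $\C$-algebra with maximal ideal $R_+$. A {\it deformation} is an $R$-point of $\cC$ that reduces to $\fq_0$ modulo $R_+$. We call it {\it graded} if it is stable under $\ad H$.

\begin{lem}\label{lem_graded}
Every deformation $\fq$ is conjugate to a graded one by an element of the group $\exp(\fn_J^-\otimes R_+)$.
\end{lem}

\begin{proof}
We show by induction on $s\geq1$ that, after such a conjugation, $\fq$ contains an element
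\[
H+h+Z,\qquad h\in\fh\otimes R_+,\quad Z\in\fd\otimes R_+^s .
\]
For $s=1$, take any lift of $H$. Suppose that the claim holds for $s$. We have $\fd=\fq_0+\fh+\fn_J^-$ and $\fq_0\otimes R_+^s\subset\fq+\fd\otimes R_+^{s+1}$. By subtracting an element of $\fq$ and changing $h$, we may therefore assume that $Z$ lies in $\fn_J^-\otimes R_+^s$ modulo $R_+^{s+1}$. Since $\ad H$ is invertible on $\fn_J^-$, there is $X\in\fn_J^-\otimes R_+^s$ with $Z\equiv[H,X]$ modulo $R_+^{s+1}$. Conjugation by $\exp X$ gives the claim for $s+1$.

For large $s$ we obtain $H+h\in\fq$, so $\fq$ is stable under $\ad(H+h)$. Regard this as an operator on the finite-dimensional complex vector space $\fd\otimes R$. Its semi-simple part is $\ad H$, which therefore also preserves $\fq$.
\end{proof}

\begin{prop}\label{prop_def}
Every graded deformation $\fq$ equals $\fq_J(W,x)$ for an $R$-point $(W,x)$ of $Y_J$ that reduces to $(W_0,0)$.
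\end{prop}

\begin{proof}
{\it Step 1: the shape of $\fq$.} Both $\fq$ and $\fq^\perp$ are the direct sums of their intersections with the eigenspaces of $\ad H$. Each intersection is a free direct summand of the eigenspace, and it reduces to the corresponding part of $\fq_0$ or $\fq_0^\perp$.

Roots in $[J]$ have no partners, so $\fq$ contains their root vectors, and hence contains $\fg_J\otimes R$. It follows that $W=\fq^\perp\cap(\fh\otimes R)$ is an isotropic direct summand of $\fz_J\otimes R$ reducing to $W_0$.

For $\alpha\in\Sigma_+$, put $E'_\alpha=E_{-\alpha'}$ if $\alpha$ has a positive partner, and $E'_\alpha=0$ otherwise. In the first case $\fq_0\cap\fd(\alpha)=\fd_\alpha$, and in the second case $\fd(\alpha)\subset\fq_0$. Hence $\fq$ contains a unique element of the form
\[
F_\alpha=E_\alpha+c_\alpha E'_\alpha,\qquad c_\alpha\in R_+,
\]
where we set $c_\alpha=0$ if $E'_\alpha=0$. Moreover,
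\begin{equation}\label{eq_shape}
\fq=(\fg_J\otimes R)\oplus W^\circ\oplus\bigoplus_{\alpha\in\Sigma_+\setminus[J]}RF_\alpha .
\end{equation}
For $\alpha\notin[J]$, the spaces $\fq_0$ and $\fq_0^\perp$ have the same intersection with $\fd(\alpha)$. By comparing ranks, the same holds for $\fq$ and $\fq^\perp$, so $F_\alpha\in\fq^\perp$.

{\it Step 2: relations among the $c_\alpha$.} Let $\alpha$ and $\alpha'$ be positive partners. From $\la F_\alpha,F_{\alpha'}\ra=0$ we get
\begin{equation}\label{eq_skew}
c_{\alpha'}=-c_\alpha .
\end{equation}
Suppose also that $\alpha$ is not simple, and write $\alpha=\mu+\nu$ with $\mu,\nu\in\Sigma_+$. The vectors $E_\mu,E_\nu$ lie in one simple ideal, and by Lemma \ref{lem_partner} this ideal commutes with $E'_\mu$ and $E'_\nu$. Thus
\[
[F_\mu,F_\nu]=[E_\mu,E_\nu]+c_\mu c_\nu[E'_\mu,E'_\nu].
\]
This element lies in $\fq\cap(\fd(\alpha)\otimes R)=RF_\alpha$. Here $[E_\mu,E_\nu]$ is a non-zero complex multiple of $E_\alpha$, and $[E'_\mu,E'_\nu]\in\C E'_\alpha$. Therefore
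\begin{equation}\label{eq_mult}
c_\alpha=\kappa_{\mu\nu}\,c_\mu c_\nu ,
\end{equation}
where the constant $\kappa_{\mu\nu}\in\C$, which may be zero, does not depend on $\fq$.

{\it Step 3: the point of $Y_J$.} Put $x_e=c_{\alpha_e}$ for $e\in I(W_0)$, and $x_e=0$ for the other links. For $e\in I(W_0)$, (\ref{eq_skew}) gives
\[
[F_{\alpha_e},F_{\beta_e}]=[E_{\alpha_e}+x_eE_{-\beta_e},\ E_{\beta_e}-x_eE_{-\alpha_e}]=-x_e\gamma_e .
\]
By (\ref{eq_ideal}), this lies in $\fq^\perp\cap(\fh\otimes R)=W$. So $(W,x)$ is an $R$-point of $Y_J$.

{\it Step 4: comparison.} By Proposition \ref{prop_morph}, $\tilde\fq=\fq_J(W,x)$ is a deformation. It is given by (\ref{eq_q}) with $I=I(W_0)$, and it is graded because $\alpha+\theta_I\alpha\in W_0$ for $\alpha\in[S]$. Applying Steps 1 and 2 to $\tilde\fq$, we get the same $W$, and coefficients $\tilde c_\alpha\in R_+$ that satisfy (\ref{eq_skew}) and (\ref{eq_mult}), with $\tilde c_{\alpha_e}=x_e$ for $e\in I(W_0)$.

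Let $A\subset R$ be the ideal generated by all the differences $c_\alpha-\tilde c_\alpha$, and consider positive partners $\alpha,\alpha'$. If both are simple, they form a link in $I(W_0)$, and $c_\alpha=\tilde c_\alpha$. Otherwise, by (\ref{eq_skew}), we may assume that $\alpha$ is not simple, and then
\[
c_\alpha-\tilde c_\alpha=\kappa_{\mu\nu}\big(c_\mu(c_\nu-\tilde c_\nu)+\tilde c_\nu(c_\mu-\tilde c_\mu)\big)\in R_+A .
\]
Thus $A=R_+A$, and so $A=0$. By (\ref{eq_shape}), $\fq=\tilde\fq$.
\end{proof}

\subsection{Charts on $\cC$}

\begin{thm}\label{thm_chart}
For every $J\subset\Gamma$, the morphism
\[
\Phi_J:\ N_J^-\times Y_J\longrightarrow\cC,\qquad(n,W,x)\longmapsto n\cdot\fq_J(W,x),
\]
is an open embedding of schemes. The $D$-translates of the images of the $\Phi_J$ cover $\cC$.
\end{thm}

\begin{proof}
We first consider a point $y_0=(1,W_0,0)$. A tangent vector at $y_0$ is a triple $(X,\dot W,\dot x)$ with $X\in\fn_J^-$ and $\dot x\in\C^{I(W_0)}$. Its image is a linear map
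\[
\xi:\ \fq_0\longrightarrow\fd/\fq_0=(\fz_J/W_0^\circ)\oplus\fn_J^- .
\]
Suppose that $\xi=0$. The $\fn_J^-$-component of $\xi(H)$ is $[X,H]$, so $X=0$. Then the restriction of $\xi$ to $W_0^\circ$ is the variation of $W^\circ$, so $\dot W=0$. Finally $\xi(E_{\alpha_e})=\dot x_eE_{-\beta_e}$, so $\dot x=0$. Thus the tangent map is injective, and the induced map of completed local rings
\[
\widehat\cO_{\cC,\fq_0}\longrightarrow\widehat\cO_{N_J^-\times Y_J,\,y_0}
\]
is surjective. By Lemma \ref{lem_graded} and Proposition \ref{prop_def}, the projection from $\widehat\cO_{\cC,\fq_0}$ to any of its Artinian quotients factors through this map. Hence the map is also injective, and $\Phi_J$ is \'etale at $y_0$.

By (\ref{eq_T}), $\Phi_J$ is $T$-equivariant for the action $t\cdot(n,W,x)=(tnt^{-1},W,t\cdot x)$. Let $\lambda:\C^*\to T$ satisfy $\lambda(z)^\alpha=z^{-1}$ for all $\alpha\in\Gamma$. Then
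\[
\lim_{z\to0}\lambda(z)\cdot(n,W,x)=(1,W,0).
\]
The set of points at which $\Phi_J$ is \'etale is open and $T$-stable, and it contains all these limits. So $\Phi_J$ is \'etale everywhere.

Suppose that $\Phi_J(y)=\Phi_J(y')$. The limits of $y$ and $y'$ then have the same image, so they are equal. An \'etale map is locally injective in the classical topology, so $\lambda(z)y=\lambda(z)y'$ for small $z$, and $y=y'$. An injective \'etale morphism of schemes of finite type over $\C$ is an open embedding.

The complement of the union of all the translates is closed in $\cC$ and $B$-stable. By Lemma \ref{lem_fixed} it has no $B$-fixed point, so it is empty by Borel's fixed point theorem.
\end{proof}

Combining this with Proposition \ref{prop_unique}, we obtain the orbits.

\begin{cor}\label{cor_orbits}
The $D$-orbits in $\cC$ correspond bijectively to the triples $(J,I,W)$ with $J\subset\Gamma$, $W\in\Iso_J$ and $I\subset I(W)$. The orbit $\cC(J,I,W)$ meets the image of $\Phi_J$ in $N_J^-\times\{W\}\times(\C^*)^I$, and it has dimension $\dim\fn_J+|I|$.
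\end{cor}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Part 1) follows from Theorem \ref{thm_chart} and Proposition \ref{prop_Y}. Since $\dim\fq/\fq^\perp=\dim\fg_J+m$ for $\fq=\fq_J(W,x)$, the points of $\cL$ are those with $J=\emptyset$ and $m=0$.

For 2), let $\varpi$ send $\cC(J,I,W)$ to $W\in\Iso_J$. On each translate of the image of $\Phi_J$, this is the projection $N_J^-\times Y_J\to\Iso_J$. Since $\cC$ is reduced, these projections glue to a morphism. In each such chart, the scheme-theoretic fiber over $W$ is $N_J^-\times\C^{I(W)}$. It is smooth, and the orbit $\cC(J,I(W),W)$ is dense in it.
\end{proof}

Since $\varpi$ is proper and surjective with connected fibers, the connected components of $\cC$ are the sets $\cC_\Omega=\varpi^{-1}(\Omega)$, where $\Omega$ runs over the connected components of the $\Iso_J$.

\section{Geometry of the components and their intersections}\label{sec_geo}

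In this section, we fix $J$ and a connected component $\Omega$ of $\Iso_J$, with $w$ and $m$ as in Section \ref{sec_iso}. For $I\subset K\subset\cE_J$, set
\[
X(I,K)=\bigcup_{I'\subset I,\ W\in\Omega_K}\cC(J,I',W),\qquad X_I=X(I,I).
\]
Let $X^\circ(I,K)$ be the union of the terms with $I'=I$.

\subsection{Smoothness of $X(I,K)$}

For a BD set $I$, let $S,S',L$ be as in Notation \ref{nota_S}. Let $Z_I$ be the closure in $\Gr(\fg_S\oplus\fg_{S'})$ of the orbit of the graph of $\theta_I$ under the adjoint group of $\fg_S\oplus\fg_{S'}$. When $\fg_{S'}$ is identified with $\fg_S$ by $\theta_I$, this is the De Concini-Procesi compactification \cite{DP} of the adjoint group of $\fg_S$.

\begin{thm}\label{thm_X}
Suppose that $\Omega_K\neq\emptyset$. Then $X(I,K)$ is a smooth irreducible closed subvariety of $\cC$ of dimension $\dim\fn_J+|I|+\dim\Omega_K$, and
\[
X(I,K)\cong D\times_{P_L}(Z_I\times\Omega_K).
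\]
On the dense open subset $X^\circ(I,K)$, the projection to $D/P_L$ is $\fq\mapsto\fp(\fq)$.
\end{thm}

\begin{proof}
The set $X(I,K)$ is $D$-stable. By Corollary \ref{cor_orbits}, it meets the image of $\Phi_J$ in the smooth closed subvariety $N_J^-\times\Omega_K\times\C^I$. The translates of this chart cover $\cC_\Omega$. So $X(I,K)$ is closed and smooth of the stated dimension, and $X^\circ(I,K)$ is open and dense in it. It is irreducible because it is the image of $D\times\Omega_K\times\C^I$.

Consider the set
\[
F=\{\fg_J\oplus\fs\oplus(W^\circ\cap\fz_L)\oplus\fn_L:\ \fs\in Z_I,\ W\in\Omega_K\}.
\]
It is a closed $P_L$-stable subvariety of $\cC$ isomorphic to $Z_I\times\Omega_K$. The action map $\mu:D\times_{P_L}F\to\cC$ is proper. By (\ref{eq_graph}), it maps the dense subset on which $\fs$ lies in the open orbit of $Z_I$ onto $X^\circ(I,K)$. Hence its image is $X(I,K)$.

If $\fq\in F$, then $\fn_L$ is a nilpotent ideal of $\fq$, so $\fn_L\subset\fn(\fq)$ and $\fp(\fq)\subset\fp_L$. Thus $\fq\in gF$ implies $\fp(\fq)\subset g\fp_L$. By Corollary \ref{cor_orbits} and (\ref{eq_p}), $\fp(\fq)$ is parabolic, so it is contained in at most one conjugate of $\fp_L$. Therefore $\fq$ determines $gP_L$, and $\mu$ is injective. A bijective morphism from an irreducible complex variety onto a smooth one is an isomorphism, by Zariski's main theorem. The last assertion follows from (\ref{eq_p}).
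\end{proof}

\begin{prop}\label{prop_inter}
For $I_1,\dots,I_r\subset\cE_J$, we have an equality of schemes
\[
X_{I_1}\cap\dots\cap X_{I_r}=X(I_1\cap\dots\cap I_r,\ I_1\cup\dots\cup I_r),
\]
where each $X(I,K)$ has its reduced structure.
\end{prop}

\begin{proof}
The equality of sets follows from the definition. In the coordinates of Proposition \ref{prop_Y}, a variety $X(I,K)$ either misses the chart or is a coordinate subspace, whose ideal is generated by the $x_i$ with $i\notin I$ and the $a_{ij},b_{ip}$ with $i\in K$. A sum of ideals generated by coordinates is radical.
\end{proof}

\subsection{Irreducible components}

\begin{dfn}
Let $\Omega_I\neq\emptyset$. We say that $I$ is {\it inessential} if $m=0$ and $I$ is obtained by removing one link from a BD set $I'$ with $U_{I'}\in\Omega$. Otherwise $I$ is {\it essential}. We say that $W\in\Omega$ is {\it special} if $m=0$ and $W=U_{I(W)}$.
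\end{dfn}

\begin{thm}\label{thm_comp}
1) The irreducible components of $\cC_\Omega$ are the $X_I$ with $I$ essential, and these are distinct.

2) Let $\fq\in\cC(J,I,W)$ with $W\in\Omega$, and put $s=|I(W)|-|I|$. The number of irreducible components through $\fq$ is $2^s-s$ if $W$ is special, and $2^s$ otherwise.

3) The scheme $\cC$ is smooth at $\fq$ if and only if $s=0$, or $s=1$ and $W$ is special.
\end{thm}

\begin{proof}
The non-empty $X_I$ are closed and irreducible, and they cover $\cC_\Omega$. By Corollary \ref{cor_orbits}, a non-empty $X_I$ lies in $X_{I'}$ if and only if $I\subset I'$ and $\Omega_I=\Omega_{I'}$. When $I\subset I'$ and $\Omega_{I'}\neq\emptyset$, this equality holds exactly when the dimensions agree. The function $f(v)=\binom v2+vm$ in (\ref{eq_dim}) satisfies $f(v+1)-f(v)=v+m$. So for $I\neq I'$, the dimensions agree exactly when $m=0$, $|I'|=w$ and $|I|=w-1$. In that case $\Omega_I=\Omega_{I'}=\{U_{I'}\}$. This proves 1).

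We have $\fq\in X_K$ if and only if $I\subset K\subset I(W)$, and there are $2^s$ such sets $K$. By the previous paragraph, such a $K$ is inessential if and only if $W$ is special and $|K|=|I(W)|-1$. This proves 2).

Since $\cC$ is reduced and its components are smooth, it is smooth exactly at the points that lie on one component. This gives 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Components with a common point lie in the same $\cC_\Omega$. Now apply Theorem \ref{thm_comp}, Proposition \ref{prop_inter} and Theorem \ref{thm_X}.
\end{proof}

\begin{cor}
$H^i(\cC,\cO_\cC)=0$ and $H^i(\cL,\cO_\cL)=0$ for all $i>0$.
\end{cor}

\begin{proof}
Order the non-empty $X_I$ in $\cC_\Omega$, and consider the Mayer-Vietoris complex
\[
0\to\cO_{\cC_\Omega}\to\bigoplus_I\cO_{X_I}\to\bigoplus_{I<I'}\cO_{X_I\cap X_{I'}}\to\cdots .
\]
Locally, this is the complex of a union of coordinate subspaces. It is exact, because the part belonging to a monomial is the augmented cochain complex of the simplex whose vertices are the subspaces on which that monomial is non-zero. The non-empty intersections are smooth, irreducible, projective and rational, so their structure sheaves have no higher cohomology. Hence $H^*(\cC_\Omega,\cO)$ is the cohomology of the nerve of the cover. By Proposition \ref{prop_inter}, the nerve is a cone with vertex $X_\emptyset$.
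\end{proof}

\begin{exam}
Let $\fd=\fg\oplus\fg$, with $\fg$ semi-simple of rank $l$ and with opposite forms on the summands. Linking each simple root to its copy gives a special subspace $W$ with $|I(W)|=l$. The fiber $\varpi^{-1}(W)$ is a De Concini-Procesi compactification, and its closed orbit lies on $2^l-l$ components of $\cL$. For $\fg=\fsl(3,\C)$, the local model along this orbit is
\[
\C^6\times\{x_1a_{12}=x_2a_{12}=0\}.
\]
So two components, of dimensions $8$ and $7$, meet along a flag variety of dimension $6$. This describes the complexification of the crossing noticed in \cite{EL1}.
\end{exam}

\begin{exam}
Let $\fd=\fsl(3,\C)\oplus\fsl(2,\C)$ with the difference of the trace forms. Since $\dim\fd=11$, there are no Lagrangian subalgebras. The coisotropic subalgebras of dimension $6$ have $J=\emptyset$ and $w=m=1$. Here $\Omega$ is a conic and there are two links. We get three components of dimension $5$: the product $D/B\times\Omega$, and two disjoint $\mathbb P^3$-bundles over $\mathbb P^2$. Each of the latter crosses the first along a copy of $D/B$, with local equation $x_1b_{11}=0$.
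\end{exam}

\section{Real reductive Lie algebras}\label{sec_real}

Let $\fd_0$ be as in Theorem \ref{thm_C}, let $\fd$ be its complexification, and let $\sigma$ be the conjugation of $\fd$ with respect to $\fd_0$. Then $\sigma$ defines a real structure on $\cC$, and complexification identifies the variety of coisotropic subalgebras of $\fd_0$ with the fixed point set $\cC^\sigma$. Note that $\sigma$ permutes the irreducible components and the $D$-orbits of $\cC$, and preserves their dimensions.

\begin{lem}\label{lem_real}
Every $\fq\in\cC^\sigma$ lies on a $\sigma$-stable irreducible component of $\cC$. If $\fq$ is a singular point of $\cC$, it lies on at least two.
\end{lem}

\begin{proof}
Let $\fq\in\cC(J,I,W)$. The components through $\fq$ are the $X_K$ with $K$ essential and $I\subset K\subset I(W)$, and $\sigma$ permutes them. The largest dimension of an orbit in $X_K$ is $\dim\fn_J+|K|$, so $\sigma$ preserves $|K|$. By the proof of Theorem \ref{thm_comp}, $I(W)$ is essential, so $X_{I(W)}$ is a $\sigma$-stable component. If $\fq$ is singular, then $I\neq I(W)$ and $I$ is essential too, so $X_I$ is a second one.
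\end{proof}

\begin{prop}\label{prop_real}
The irreducible components of the real algebraic set $\cC^\sigma$ are the non-empty sets $X^\sigma$, where $X$ is a $\sigma$-stable irreducible component of $\cC$. A point of $\cC^\sigma$ lies on only one of them if and only if it satisfies the condition in 3) of Theorem \ref{thm_comp}.
\end{prop}

\begin{proof}
Let $X$ be smooth, irreducible and $\sigma$-stable, with $X^\sigma\neq\emptyset$. Then $X^\sigma$ is a totally real submanifold of real dimension $\dim_\C X$, so it is Zariski dense in $X$. Hence the sets in the statement are irreducible, and there are no inclusions among them. Both assertions now follow from Lemma \ref{lem_real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
By Propositions \ref{prop_real} and \ref{prop_inter}, a non-empty intersection of components of $\cC^\sigma$ is $X^\sigma$ for some $\sigma$-stable $X=X(I,K)$. It is smooth by Theorem \ref{thm_X}.

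Regard $D/P_L$ as a conjugacy class of parabolic subalgebras, and let $\pi:X\to D/P_L$ be the projection. We have $\fp(\sigma\fq)=\sigma\fp(\fq)$. So $\pi\sigma=\sigma\pi$ holds on the dense set $X^\circ(I,K)\cap\sigma X^\circ(I,K)$, and hence on $X$. Thus $\pi$ maps $X^\sigma$ to the real flag manifold $(D/P_L)^\sigma$. The connected adjoint group of $\fd_0$ acts on $X^\sigma$, and it acts transitively on $(D/P_L)^\sigma$ by the conjugacy of minimal parabolic subalgebras of $\fd_0$. Therefore $X^\sigma\to(D/P_L)^\sigma$ is a fiber bundle.

After conjugating our initial choices by an element of $D$, we may assume that $\fp_L$ is $\sigma$-stable. The fiber is then $F^\sigma$, with $F\cong Z_I\times\Omega_K$ as in the proof of Theorem \ref{thm_X}. The two factors record the intersections of $\fq/\fn_L$ with the derived algebra and with the center of $\fp_L/\fn_L$. Both of these are $\sigma$-stable, so $\sigma$ induces real structures on $Z_I$ and $\Omega_K$, and $F^\sigma=Z_I^\sigma\times\Omega_K^\sigma$.

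It remains to show that the compact manifold $\Omega_K^\sigma$ is homogeneous. Identify the center of $\fp_L/\fn_L$ with $\fz_L$. By $W\mapsto W\cap\fz_L$, we may regard $\Omega_K$ as a connected component of the variety of isotropic subspaces of $\fz_L$ that contain $U_K\cap\fz_L$. Let $U$ be the intersection of all its members. Then $U$ is $\sigma$-stable and isotropic, and $\Omega_K$ is a connected component of the variety of isotropic subspaces of $Q=(U^\perp\cap\fz_L)/U$. By Witt's theorem, the orthogonal group of $Q^\sigma$ is transitive on the real isotropic subspaces of a given dimension. So the subgroup preserving $\Omega_K$ is transitive on $\Omega_K^\sigma$.
\end{proof}

\section{The Poisson structure $\Pi$ on $\cC$}\label{sec_poi}

Suppose that $\fd=\fu\oplus\fu^*$ is the double of a Lie bialgebra. Let $\{e_i\}$ and $\{\eta_i\}$ be dual bases of $\fu$ and $\fu^*$. As in \cite{EL1}, the element $\frac12\sum\eta_i\wedge e_i$ induces, through the adjoint action, a bivector field $\Pi$ on $\Gr(\fd)$. By \cite[\S2.2]{LY}, it is Poisson on each orbit whose stabilizer subalgebra in $\fd$ is coisotropic. This applies to every orbit in $\cC$, because the stabilizer of $\fq$ contains $\fq$. In particular, it applies to $D/P_L$, which is the orbit of $\fp_L\in\cC$.

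\begin{cor}
Every non-empty intersection of irreducible components of $\cC$, and every fiber of $\varpi$, is a smooth projective Poisson variety with respect to $\Pi$. The projections $X(I,K)\to D/P_L$ are Poisson maps, and local functions pulled back by $\varpi$ are Casimir functions. If the Lie bialgebra is defined over $\mathbb R$, the manifolds in Theorem \ref{thm_C} are compact Poisson manifolds.
\end{cor}

\begin{proof}
These varieties are smooth and $D$-stable, and $\Pi$ is tangent to the $D$-orbits and Poisson on each of them. The projections are $D$-equivariant, so they intertwine the bivector fields induced by a given element of $\wedge^2\fd$. The map $\varpi$ is constant on $D$-orbits. The last assertion follows by taking real points.
\end{proof}

\end{document}
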